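\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bag}{\operatorname{bag}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\pack}[1]{\langle #1\rangle}

\title{Weighted Courcelle's Theorem in Truly Linear FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korhonen, Lokshtanov, and Saurabh showed that a $\CMSO_2$-sentence $\varphi$ can be checked on graphs of treewidth $k$ in time $\OO(n+m)+f(k,\varphi)$ [arXiv:2607.11230]. They asked whether this running time is possible for weighted problems, already for maximum weight independent set with weights in $[n]$.

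We give a randomized algorithm with this running time for all weighted $\CMSO_2$ optimization problems. It always returns a feasible solution if there is one, and the solution is optimal with probability at least $1-2^{-(n+m)}$. Weights may fill a machine word, and for longer weights the time remains linear in the input size. For short weights, including the unweighted case, the algorithm is deterministic. For general weights we derandomize it conditionally on linear-size circuits for the Walsh--Hadamard transform, and show that any derandomization must verify batches of such transforms in linear time. We also prove that no algorithm that only adds, subtracts, and compares weights achieves this running time.
\end{abstract}

\section{Introduction}

An algorithm with input size $N$ and parameter $k$ is \emph{linear FPT} if it runs in time $f(k)\cdot N$, and \emph{truly linear FPT} (TLFPT) if it runs in time $\OO(N)+f(k)$. The second notion is due to Bumpus et al.~\cite{Bumpus}, who proved that on the word-RAM it is strictly more demanding than the first. Korhonen, Lokshtanov, and Saurabh~\cite{KLS} then gave a TLFPT version of Courcelle's theorem~\cite{Courcelle}. In time $\OO(n+m)+f(k,\varphi)$, their algorithm decides a $\CMSO_2$-sentence $\varphi$ on a graph $G$ or reports that $\tw(G)>k$.

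Many applications of treewidth concern weighted optimization, for which linear FPT algorithms are classical~\cite{ALS,BPT}. The method of~\cite{KLS} does not cover these problems. It cuts the graph into small pieces and looks each piece up in a table, and a weighted piece carries too many bits to be looked up. It is asked in~\cite{KLS} whether maximum weight independent set with weights in $[n]$ is TLFPT parameterized by treewidth. Graphs with small connected components are identified there as the main obstacle.

We answer this question positively for randomized algorithms, for every problem expressible in $\CMSO_2$, and for weights of any length. Let $\varphi(X_1,\dots,X_q)$ be a formula with $q\ge1$ free set variables, and let $\omega_1,\dots,\omega_q\colon V(G)\cup E(G)\to\Z$. A \emph{solution} is a tuple $(S_1,\dots,S_q)$ with $G\models\varphi(S_1,\dots,S_q)$, and its \emph{weight} is $\sum_j\sum_{x\in S_j}\omega_j(x)$. If each weight is stored in $L$ words, the input size is $N=qL(n+m)$. We allow any word length $w\ge\log N$.

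\begin{theorem}\label{thm:main}
There are computable functions $f,g$ and a randomized algorithm that, given $G$, $k$, $\varphi$, and $\omega_1,\dots,\omega_q$, runs in worst-case time $\OO(N)+f(k,\varphi)$. It correctly reports that $\tw(G)>k$, or correctly reports that there is no solution, or returns a solution and its weight. The probability that it returns a solution whose weight is not maximum is at most $2^{-N}$.

If all weights have absolute value less than $2^{w/g(k,\varphi)}$, then the algorithm is deterministic and never errs.
\end{theorem}

For one-word weights we thus get time $\OO(n+m)+f(k)$ for the weighted versions of \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set}, \textsc{Matching}, \textsc{Max Cut}, and \textsc{Hamiltonian Cycle}. Minimization is handled by negating the weights. With zero weights, the deterministic case of Theorem~\ref{thm:main} contains the main theorem of~\cite{KLS}. It also gives witnesses and unweighted optimization, which were anticipated in~\cite{KLS} but not proved.

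Our main tool replaces the weights of each small piece by bounded ones, in constant amortized time per input word. The \emph{sign pattern} of $x\in\Z^d$ is the map $a\mapsto\sgn(a\cdot x)$ on $\{-1,0,1\}^d$. It determines the outcome of every comparison between two subset sums of $x$.

\begin{theorem}\label{thm:reduce}
There are computable functions $f,g$ and a randomized algorithm for the following task. It is given integers $s,L,M$ with $\log(LM)\le w$, and a list of integer vectors of dimension at most $s$ and total dimension at most $M$, with each entry stored in $L$ words. In worst-case time $\OO(LM)+f(s)$ it returns, for each vector $x$, an integer vector $\bar x$ of the same dimension with $\|\bar x\|_\infty\le g(s)$. With probability at least $1-2^{-LM}$, every $\bar x$ has the same sign pattern as its $x$.

If all entries have absolute value less than $2^{w/g(s)}$, then the algorithm is deterministic and never errs.
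\end{theorem}

This kind of weight reduction originates with Frank and Tardos~\cite{FT}, who find one such $\bar x$ in polynomial time. The point of Theorem~\ref{thm:reduce} is that the time per entry does not depend on $s$.

We do not obtain an unconditional deterministic algorithm for weights of full length. However, we place this remaining question between two questions that do not involve graphs. Let $H_d$ be the Walsh--Hadamard matrix of order $d$. A \emph{linear circuit} has gates $(u,v)\mapsto\alpha u+\beta v$ with constant $\alpha,\beta$. In \textsc{Cone Membership}, parameterized by $d$, we are given a matrix $A\in\{-1,0,1\}^{p\times d}$ with distinct rows and vectors $x_1,\dots,x_K\in\Z^d$, and we ask whether $Ax_i\le0$ for all $i$.

\begin{theorem}\label{thm:derand}
Let the word length be logarithmic in the input size, and let all numbers occupy $\OO(1)$ words. Consider the following statements.
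\begin{enumerate}
\item[(a)] The matrices $H_d$ have linear circuits over $\mathbb{C}$ with $\OO(d)$ gates.
\item[(b)] The problem of Theorem~\ref{thm:main} has a TLFPT algorithm.
\item[(c)] Maximum weight independent set, parameterized by the largest number of vertices in a connected component, has a TLFPT algorithm.
\item[(d)] \textsc{Cone Membership} has a TLFPT algorithm.
\end{enumerate}
For deterministic algorithms, (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). For zero-error algorithms with expected TLFPT time, (b), (c), and (d) are equivalent.
\end{theorem}

A special case of (d) is verifying $K$ identities $z_i=H_dy_i$ in time $\OO(dK)+f(d)$, which is a form of derandomizing Freivalds' test~\cite{Freivalds,Kunnemann}. Regarding (a), Fourier transforms with $o(d\log d)$ operations were found recently~\cite{OpenAI}; see~\cite{Tradeoffs} and its references for the Walsh--Hadamard transform. We do not prove (a), and none of our other results assume it. The last part of Theorem~\ref{thm:derand} confirms, for zero-error algorithms, the expectation of~\cite{KLS} that small components capture the whole difficulty.

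Finally, classical dynamic programming only adds and compares weights, whereas our algorithm reads their bits. This is unavoidable.

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there are arbitrarily large graphs with $n$ vertices, $\OO(n)$ edges, and at most $k$ vertices per component, with the following property. Every randomized addition--comparison algorithm that, for all positive real weights, finds a maximum weight independent set with probability at least $2/3$ needs $\Omega(n\log k)$ operations in the worst case.
\end{theorem}

\paragraph{Sketch of the proof.}
Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:reduce} to the pieces of the decomposition of~\cite{KLS}, so we sketch Theorem~\ref{thm:reduce}. For a vector $x\in\Z^d$ we need the signs of $3^d$ linear forms in time $\OO(d)$. We cut each word into $D$ digits, where $D$ is large but depends only on $d$. When $a\cdot x$ is evaluated from the most significant digit, the running value stays small up to some critical digit, and this digit decides the sign. There are at most $3^d$ critical digits. If we knew them, we could evaluate all of them with one multiplication per entry of $x$.

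The critical digits are determined by the small linear \emph{equations} that hold between digits. We guess these equations from a hash of bounded length. Hashing the fields of a word to find those that matter is the idea of signature sort~\cite{AHNR}, and packed almost-linear hashes were used for 3SUM in~\cite{BDP}.

A small fraction of the guesses is wrong, and we cannot afford to check them one by one. But equations are preserved by sums, so we can check many vectors with the same guess by checking their sum. If the sums are chosen by an expander, as in expander codes~\cite{SS}, then all wrong guesses are found, provided that there are few of them. (Codes are used against sparse errors in matrix products in~\cite{BGGW}.) Hence the algorithm fails only if a fixed fraction of the independent guesses is wrong, which is exponentially unlikely.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. The $\OO$-notation hides only absolute constants. A quantity is \emph{bounded} if it is at most a computable function of the current parameters, and $f$ always denotes such a function.

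\subsection{Model of computation}
We use the word-RAM with the usual arithmetic (including multiplication and division), shifts, and bitwise operations. A random word can be drawn in unit time. Operations on signed integers of $\OO(w)$ bits take constant time.

If $w$ is bounded, then so is the bit length of the input, and we use brute force. Hence, as in~\cite{Bumpus}, we may assume that $w$ exceeds any given bounded quantity. In particular, a computable function on strings of bounded length can be tabulated in bounded time and then looked up in constant time.

\subsection{Graphs}
The input graph has vertex set $[n]$ and $m$ edges. A \emph{tree decomposition} $(T,\bag)$ assigns a set of vertices to each node of a tree $T$, so that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least possible maximum bag size, minus one. We use the following result as a black box.

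\begin{theorem}[\cite{KLS}]\label{thm:kls}
There is a computable function $b(k)=2^{\OO(k)}$ and a deterministic $\OO(n+m)$ time algorithm whose input is $G$, $k$, and $s\in[n]$. It reports that $\tw(G)>k$, or outputs a tree decomposition with at most $n/s$ nodes, in which the bags have size at most $s\cdot b(k)$ at the leaves and at most $b(k)$ elsewhere.
\end{theorem}

\subsection{Courcelle's theorem}
The logic $\CMSO_2$ quantifies over vertices, edges, and sets of either, and has predicates for equality, incidence, membership, and cardinality modulo a constant. Fix $\varphi(X_1,\dots,X_q)$. An \emph{item} of a graph is a pair $(j,x)$, where $j\in[q]$ and $x$ is a vertex or an edge, according to the sort of $X_j$. Its weight is $\omega_j(x)$. We identify tuples $(S_1,\dots,S_q)$ with sets of items.

A \emph{marked $b$-boundaried graph} is a graph together with a set of marked items and an injective labeling of some vertices, the \emph{boundary}, by elements of $[b]$. To \emph{glue} two of them, take their disjoint union and identify equally labeled vertices, keeping all edges and all marks. To \emph{relabel} one, remove some labels and rename the others injectively.

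\begin{lemma}[\cite{Courcelle}; see {\cite[Chapter 5]{CE}}]\label{lem:types}
Given $b$ and $\varphi$, one can compute a finite set $Q$ and an algorithm that assigns an isomorphism-invariant \emph{type} in $Q$ to each marked $b$-boundaried graph, so that the following holds. The type determines whether the marked items form a solution, and the type of a gluing or relabeling is determined by the types of the operands. These dependencies are computable.
\end{lemma}

\section{Reducing the weights}\label{sec:reduce}

This section proves Theorem~\ref{thm:reduce}. For a dimension $d\ge1$, which is the parameter here, we set
\[
r=d+2,\qquad \cA=\{-1,0,1\}^d,\qquad \cC=\{-r,\dots,r\}^r,
\]
\[
D=27^d,\qquad \ell=\lceil w/D\rceil,\qquad B=2^\ell,\qquad F=3\ell .
\]
We may assume that $\ell$ exceeds any given bounded quantity.

The \emph{packed form} of $y=(y_0,\dots,y_{J-1})\in\Z^J$ is $\pack{y}=\sum_jy_j2^{Fj}$. It has $\OO(w)$ bits if $J\le2D$ and $\|y\|_\infty<2^F$. A \emph{digit matrix} is an $r\times D$ matrix $Z$ with entries in $\{0,\dots,B\}$, stored as $r$ packed rows. Its columns are $Z_0,\dots,Z_{D-1}$. All fixed masks and multipliers below are precomputed in bounded time.

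We begin with a standard use of multiplication, going back to Fredman and Willard~\cite{FW}.

\begin{lemma}\label{lem:gather}
Let $y\in\{0,\dots,2^\lambda-1\}^J$, where $J\le2D$ and $J\lambda\le F$. Then $\sum_jy_j2^{\lambda j}$ can be computed from $\pack{y}$ in constant time.
\end{lemma}
\begin{proof}
Multiply $\pack y$ by $\sum_{i=0}^{J-1}2^{(F-\lambda)(J-1-i)}$. The pair $(j,i)$ contributes $y_j$ at bit position $(F-\lambda)(J-1)+F(j-i)+\lambda i$. As $0\le\lambda i\le F-\lambda$, different pairs occupy disjoint windows of $\lambda$ bits. The windows with $i=j$ are consecutive, and we extract them with a shift and a mask.
\end{proof}

The next lemma performs exponentially many linear tests in linear time.

\begin{lemma}\label{lem:tests}
Any list of at most $3^d$ pairs $(a_u,j_u)\in\cC\times\{0,\dots,D-1\}$ can be preprocessed in bounded time so that, given a digit matrix $Z$, we can compute in time $\OO(r)$ a string of $2D$ bits that determines for every $u$ whether $a_u\cdot Z_{j_u}\ge0$.
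\end{lemma}
\begin{proof}
Let $I$ be the set of the indices $j_u$. Greedily choose shifts $\sigma_u\in\{0,\dots,D-1\}$ so that the sets $I+\sigma_u$ are pairwise disjoint. This is possible because each of the fewer than $3^d$ earlier shifts excludes at most $|I|^2\le9^d$ values. For $i\in[r]$, store $\mu_i=\sum_ua_{u,i}2^{F\sigma_u}$.

Given $Z$, erase the columns outside $I$ by masking, multiply the $i$th packed row by $\mu_i$, and add the $r$ products. The result is $\pack y$ for the vector $y\in\Z^{2D}$ that has $y_{j+\sigma_u}=a_u\cdot Z_j$ for all $u$ and $j\in I$, and zeros elsewhere. We have $\|y\|_\infty\le r^2B<2^{F-1}$. So after adding $\pack{(2^{F-1},\dots,2^{F-1})}$, the top bit of each field tells whether the corresponding entry of $y$ is non-negative. We collect these bits using Lemma~\ref{lem:gather}.
\end{proof}

To find wrong guesses, we need an unbalanced unique-neighbor expander. Its left degree must not depend on the imbalance, and it must be constructible in truly linear time. The known composition of a spectral expander with a small gadget~\cite{AC,KRS} has both properties, as we now verify.

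\begin{lemma}\label{lem:checks}
From an integer $h\ge1$ one can compute $\Delta$ and $\delta>0$ with the following property. For every $K\ge\Delta$, one can construct in time $\OO(K)+f(h)$ a list of at most $32K/h$ subsets of $[K]$, called \emph{checks}, so that
\begin{itemize}
\item each check has at most $\Delta$ elements, and each element is in at most $8$ checks, and
\item each non-empty $S\subseteq[K]$ with $|S|\le\delta K$ meets some check in exactly one element.
\end{itemize}
\end{lemma}
\begin{proof}
Round $h$ up to a power of $8$ and let $\gamma=1/(100h^2)$. Choose $\kappa$ so that $\Delta=8^\kappa\ge h$ and $(5\sqrt2/8)^\kappa\le\gamma/2$. Let $\mu=\Delta/h$ and $\delta=\gamma^2/4$.

First, there are four maps $[\Delta]\to[\mu]$ so that each non-empty $U\subseteq[\Delta]$ with $|U|\le\gamma\Delta$ meets a fiber of one of them in exactly one element. Indeed, choose the maps at random, and let $u=|U|\ge2$ and $v=\lfloor u/2\rfloor$. A map fails for $U$ only if it takes at most $v$ values on $U$. This has probability at most $\binom{\mu}{v}(v/\mu)^u\le(eu/(2\mu))^{u/2}$. So all four maps fail for some $U$ with probability at most
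\[
\sum_{2\le u\le\gamma\Delta}\Big(\frac{e\Delta}{u}\Big)^u\Big(\frac{eu}{2\mu}\Big)^{2u}\le\sum_{u\ge2}\Big(\frac{e^3}{400}\Big)^u<1 .
\]
We find such maps by exhaustive search.

Let $y=\lceil\sqrt{K/\Delta}\rceil$, so that $K\le\Delta y^2\le4K$. The Margulis--Gabber--Galil graph is an $8$-regular multigraph on $\Z_y^2$ in which neighbors can be computed in constant time and all eigenvalues but the largest have absolute value at most $5\sqrt2$~\cite[Theorem 8.2]{HLW}. Form a $\Delta$-regular bipartite multigraph on two copies of $\Z_y^2$, with one edge for each walk of length $\kappa$. Depth-first search lists these edges in time $\OO(K)$. Identify $[K]$ with $K$ of the edges. At each vertex, number the incident edges by $[\Delta]$, and take as checks the $4\mu$ fibers of the four maps, restricted to $[K]$. There are $8\mu y^2\le32K/h$ checks, and the first property holds.

Suppose that $S\neq\emptyset$ meets no check exactly once. Then each vertex incident with $S$ is incident with more than $\gamma\Delta$ edges of $S$. So each side has at most $x=|S|/(\gamma\Delta)$ such vertices. The expander mixing lemma gives
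\[
|S|\le\frac{\Delta x^2}{y^2}+(5\sqrt2)^\kappa x\le\frac{|S|^2}{\gamma^2K}+\frac{|S|}2 ,
\]
and therefore $|S|\ge\gamma^2K/2>\delta K$.
\end{proof}

The \emph{profile} of an $r\times D$ matrix $Z$ is the set of all pairs $(a,j)$ with $a\in\cC$ and $a\cdot Z_j=0$. We represent it by a string of $D|\cC|$ bits. The following lemma is the core of the algorithm, and the only place where randomness is used.

\begin{lemma}\label{lem:profiles}
There is a randomized algorithm that, given $K$ digit matrices, returns in worst-case time $\OO(rK)+f(d)$ a string of $D|\cC|$ bits for each of them. With probability at least $1-2^{-rK}$, every string is the profile of its matrix.
\end{lemma}
\begin{proof}
Let $P=2^{D|\cC|}$. Let $h=h(d)\ge r$ bound the time needed to compute directly, by unpacking, the profile of a matrix with entries in $\{0,\dots,2^F-1\}$. Take $\Delta$ and $\delta$ from Lemma~\ref{lem:checks}, and let $\varepsilon=\min\{\delta/P,\,1/(\Delta h)\}$. Choose an integer $\lambda$ so that
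\[
\beta=D|\cC|(4r^2+1)2^{-\lambda}\qquad\text{satisfies}\qquad\beta^\varepsilon\le2^{-r-1}.
\]
All these numbers depend only on $d$. We may thus assume that $r^22^\lambda\le B$, $D\lambda\le F$, and $\Delta B<2^F$. We may also assume $K\ge P\Delta$, as otherwise we compute all profiles directly.

\smallskip\noindent\emph{Guessing.}
For each matrix $Z$, independently choose a uniform $\rho\in\{0,\dots,B^2-1\}$. Let $U=B^2/2^\lambda$, and consider the multiply-shift hash function (cf.~\cite{DHKP})
\[
\eta(z)=\lfloor\rho z/U\rfloor\bmod2^\lambda .
\]
The \emph{guess} for $Z$ is the set of pairs $(a,j)$ for which $\sum_ia_i\eta(Z_{ij})$ is congruent modulo $2^\lambda$ to an integer in $[-r^2,r^2]$.

As $\rho B<2^F$, multiplying a packed row by $\rho$ causes no carries between fields. So a multiplication, a shift, a mask, and Lemma~\ref{lem:gather} give all hash values of a row in constant time. The guess is a function of the resulting $rD\lambda$ bits, and we look it up. This takes time $\OO(r)$ per matrix.

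Fix $(a,j)$ and let $y=a\cdot Z_j$. Since $\|a\|_1\le r^2$, the integers $\lfloor\rho y/U\rfloor$ and $\sum_ia_i\lfloor\rho Z_{ij}/U\rfloor$ differ by at most $r^2$. Hence $(a,j)$ is always guessed if $y=0$. Suppose that $y\ne0$. Then $\rho y\bmod B^2$ is uniform on the multiples of $\gcd(y,B^2)$. This gcd is a power of two and is at most $|y|\le r^2B\le U$, so it divides $U$. Therefore $\lfloor\rho y/U\rfloor$ is uniform modulo $2^\lambda$, and $(a,j)$ is guessed with probability at most $(4r^2+1)2^{-\lambda}$.

Call a matrix \emph{bad} if its guess is not contained in its profile. We have shown that the guess equals the profile for every input matrix that is not bad, and that the matrices are bad independently, each with probability at most $\beta$. So more than $\varepsilon K$ of them are bad with probability at most $2^K\beta^{\varepsilon K}\le2^{-rK}$.

\smallskip\noindent\emph{Repairing.}
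Sort the matrices into $P$ groups by their guesses. Add $\lceil K/P\rceil$ zero matrices to each group, with the guess of that group; these are not bad. Now each group has at least $K/P\ge\Delta$ members, and there are at most $3K$ members in total. Construct the checks of Lemma~\ref{lem:checks} for each group.

To \emph{evaluate} a check, add up its members row by row and compute the profile of the sum directly. No field overflows, because $\Delta B<2^F$. The check \emph{passes} if this profile contains the guess of the group. By linearity, a check with no bad member passes, and a check with exactly one bad member fails.

Put all checks in a queue, and repeatedly take one out and evaluate it. If it fails, compute the profiles of all its members directly. For each bad member, record its true profile, delete it from all checks, and put these at most $8$ checks in the queue. Stop when the queue is empty or more than $\varepsilon K$ matrices have been deleted. Return the recorded profiles for the deleted matrices and the guesses for the others.

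Evaluating a check with $c$ members takes time $\OO(rc+h)$, so evaluating all checks once takes time $\OO(rK)$. Each failure causes a deletion, and all further work costs $\OO(\Delta h)$ per deletion. There are at most $\varepsilon K+\Delta$ deletions, so the total time is $\OO(rK)+f(d)$.

Suppose that at most $\varepsilon K$ matrices are bad. Then the process ends with an empty queue, and every check passes on its remaining members. In each group, the remaining bad matrices number at most $\varepsilon K\le\delta K/P$, which is at most a $\delta$-fraction of the original group. If there were any, some check would contain exactly one of them and would fail. So all bad matrices have been deleted, and the output is correct.
\end{proof}

We now combine these lemmas with the standard automaton that evaluates a linear form digit by digit.

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
We may assume $s\le M$. We may also assume that all entries are non-negative, by taking absolute values and restoring the signs in the output. Let $d=2s$. Greedily concatenate the vectors into \emph{blocks} of dimension at most $d$, so that all blocks but the last have dimension more than $s$. Padding with zeros, we get exactly $\lceil M/s\rceil$ blocks of dimension exactly $d$.

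It suffices to compute the sign pattern of each block. Indeed, by linear programming we can tabulate, for each map $\cA\to\{-1,0,1\}$, an integer vector with this sign pattern, or the zero vector if there is none. We look up this vector and cut it into the parts that correspond to the original vectors.

\smallskip\noindent\emph{The automaton.}
Write the entries of a block $x$ in base $B$ with $LD$ digits. Let $z^1,\dots,z^{LD}\in\{0,\dots,B-1\}^d$ be the vectors of digits, most significant first. For $a\in\cA$ define
\[
v_0(a)=0,\qquad v_i(a)=Bv_{i-1}(a)+a\cdot z^i .
\]
Then $v_{LD}(a)=a\cdot x$ and $|a\cdot x-B^{LD-i}v_i(a)|<dB^{LD-i}$. So if $|v_i(a)|>d$, then $a\cdot x$ has the sign of $v_i(a)$.

The \emph{state} after $i$ digits records the following for each $a\in\cA$. If $v_0(a),\dots,v_i(a)$ all lie in $[-d,d]$, it records the number $v_i(a)$. Otherwise it records a symbol for the sign of the first of them outside this interval. The number of states is bounded, and the final state determines the sign pattern of $x$.

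\smallskip\noindent\emph{Processing $D$ digits at a time.}
Split $z^1,\dots,z^{LD}$ into $L$ \emph{chunks} of $D$ consecutive vectors. For each chunk form a digit matrix whose columns are the vectors $(z^i,B,1)$ of the chunk, in a fixed permuted order. The last two rows are constants. Each other row is obtained in constant time from $D\ell$ consecutive bits of an entry of $x$: for $c=0,1,2$, shift these bits right by $c\ell$ and keep every third digit, and then concatenate the three results. Apply Lemma~\ref{lem:profiles} to all these $K=L\lceil M/s\rceil$ matrices. Note that $LM\le rK\le8LM$.

Suppose that we know the state before a chunk and the profile of its matrix $Z$. Consider an $a\in\cA$ for which the current value is a number $v\in[-d,d]$, and let $j$ be the column holding the next digits. The next value equals a given $v'\in[-d,d]$ if and only if $((a,v,-v'),j)$ is in the profile. By induction, the state and the profile alone determine one of two things:
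\begin{itemize}
\item the number recorded for $a$ after the chunk, or
\item the column $j$ at which the value first leaves $[-d,d]$, and the preceding value $v$.
\end{itemize}
In the second case, the new state records the sign of the non-zero number $(a,v,0)\cdot Z_j$.

Thus the new state depends on at most $3^d$ tests of the form in Lemma~\ref{lem:tests}, and the list of tests depends only on the state and the profile. We preprocess the list for every state and every string of $D|\cC|$ bits, resolving ambiguities arbitrarily if the string is not a profile. To process a chunk, we look up the preprocessed list, run the tests, and look up the new state. This takes time $\OO(r)$ whether or not the profile is correct.

The total time is $\OO(rK)+f(d)=\OO(LM)+f(d)$. If all profiles are correct, which has probability at least $1-2^{-LM}$, then all sign patterns are correct.

Finally, suppose that all entries are less than $2^{w/D}\le B$. Then $x=z^{LD}$ lies in a single column $j$. Applying Lemma~\ref{lem:tests} to the pairs $((a,0,0),j)$ for $a\in\cA$ gives the sign pattern, because $\cA=-\cA$. No randomness is needed in this case.
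\end{proof}

\section{$\CMSO_2$ optimization}

We follow the scheme of~\cite{KLS}, which uses table lookup at the leaves of the decomposition and dynamic programming elsewhere. Reduced weights of different leaves are not comparable. So we use them only to select the best partial solutions of a leaf, and then recover the true weights of these.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=b(k)$, and let $Q$ be the set of types from Lemma~\ref{lem:types}. We will choose a bounded integer $s\ge b$ at the end.

If $n$ is bounded, apply Theorem~\ref{thm:reduce} with $M=q(n+m)$ to the single vector of all item weights. Then find an optimal solution for the reduced weights by brute force, and add up its true weight in time $\OO(N)$. So from now on $n$ exceeds any given bounded quantity.

Apply Theorem~\ref{thm:kls}, and suppose that it returns $(T,\bag)$. As $n>2sb$, we can root $T$ at a non-leaf node. The total size of the bags is at most $n+bn/s\le2n$. The \emph{home} of a vertex or an edge is the node closest to the root whose bag contains it. The home of an edge is the deeper of the homes of its endpoints, so all homes can be found in time $\OO(n+m)$. Let $E_t$ be the set of edges with home $t$, and let $I_t$ be the set of items $(j,x)$ such that $x$ has home $t$.

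Let $G_t$ be the union of the graphs $(\bag(u),E_u)$ over all nodes $u$ in the subtree of $t$, and let $J_t$ be the union of their sets $I_u$. If $t$ is a leaf, the boundary of $G_t$ is the intersection of $\bag(t)$ with the bag of the parent. Otherwise it is $\bag(t)$. We label the boundaries arbitrarily. The \emph{type of} $S\subseteq J_t$ is the type of $G_t$ marked with $S$. For all $t$ and $\tau\in Q$, we want the maximum weight $\mathrm{opt}(t,\tau)$ of a subset of $J_t$ of type $\tau$, which is $-\infty$ if there is none.

\smallskip\noindent\emph{Leaves.}
A leaf $t$ has $|I_t|\le q(sb)^2$. Apply Theorem~\ref{thm:reduce}, with $M=q(n+m)$, to the weight vectors of the sets $I_t$ of all leaves. For each leaf $t$, renumber its vertices by $[|\bag(t)|]$. Then write the graph $G_t$, its boundary labels, its items, and their reduced weights as one string of bounded length. This takes time $\OO(|\bag(t)|+|E_t|+|I_t|+b)$.

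We look this string up in a precomputed table. For each $\tau\in Q$, the table gives a set $S_\tau\subseteq I_t$ of maximum reduced weight among those of type $\tau$, or says that there is none. For each item $i\in I_t$, it also gives $Q_i=\{\tau: i\in S_\tau\}$. If the sign pattern was preserved, then $S_\tau$ also has maximum true weight among the sets of type $\tau$.

Summing over each $S_\tau$ separately would cost a factor of $|Q|$. Instead, keep one accumulator for each subset of $Q$, and add the true weight of each item $i$ to the accumulator of $Q_i$. The true weight of $S_\tau$ is the sum of the accumulators of the subsets containing $\tau$. All sums fit in $\OO(L)$ words, so this takes time $\OO(L|I_t|+L|Q|2^{|Q|})$.

\smallskip\noindent\emph{Other nodes.}
Let $t$ be a non-leaf node. The set $J_t$ is the disjoint union of $I_t$ and the sets $J_c$ of the children $c$. Correspondingly, any marking of $G_t$ by a subset of $J_t$ is obtained by gluing a marking of $(\bag(t),E_t)$ with markings of the graphs $G_c$, each relabeled to have boundary $\bag(c)\cap\bag(t)$. We enumerate the at most $2^{qb^2}$ subsets of $I_t$ to find the best weight for each type of the first operand. Then we glue in the children one at a time, maximizing over pairs of types by Lemma~\ref{lem:types}.

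At the root we choose the best type that represents a solution. Following the recorded choices downwards gives a subset of $I_t$ for each non-leaf $t$ and a set $S_\tau$ for each leaf. We output their union.

\smallskip\noindent\emph{Running time and correctness.}
Besides $\OO(N)$ and a bounded additive term, we spend time $L\cdot h(k,\varphi)$ for each node and edge of $T$, where $h$ is computable and does not depend on $s$. Choosing $s=\max\{b,h(k,\varphi)\}$ makes this $\OO(Ln)$ in total.

Which types occur at a leaf does not depend on the reduced weights, and every finite value that we compute is the true weight of a set of the stated type. So an error in Theorem~\ref{thm:reduce} can affect only optimality. It occurs with probability at most $2^{-LM}=2^{-N}$. The statement about short weights is inherited from Theorem~\ref{thm:reduce}.
\end{proof}

\section{Derandomization}

To prove Theorem~\ref{thm:derand}, we first show that small circuits for $H_d$ can replace Lemma~\ref{lem:profiles}. The reason is that they transpose a matrix of digits quickly. A related reduction, from transposition to integer multiplication, is due to Harvey and van der Hoeven~\cite{HH}.

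\begin{lemma}\label{lem:transpose}
Suppose that $H_d$ has a linear circuit over $\mathbb C$ with at most $cd$ gates for every power of two $d$, where $c$ is a constant. Then, for $w=\Theta(\log M)$ and $L=\OO(1)$, Theorem~\ref{thm:reduce} holds with a deterministic algorithm that never errs.
\end{lemma}
\begin{proof}
Round $s$ up to a power of two, and form blocks of dimension $d=2s$ as in Section~\ref{sec:reduce}. We index coordinates by $\F_2^{\log d}$, so that $H_d$ has entries $(-1)^{u\cdot v}$.

For a fixed wiring, the condition that the constants of a circuit yield $H_d$ is a system of polynomial equations over $\Z$. If it is solvable over $\mathbb C$, then by the Nullstellensatz it is solvable in a number field. A number field has infinitely many prime ideals of degree one, and the solution can be reduced modulo all but finitely many of them. So for some odd prime $p$, there is a circuit for $H_d$ over $\F_p$ with at most $cd$ gates. We find $p$ and the circuit by exhaustive search, in time depending only on $d$.

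We may assume that $M$ is large. We now use digits of $\ell'=\lfloor(\log M)/(4d)\rfloor$ bits, so that each entry consists of $\OO(1)$ chunks of $d$ digits. Identify the digits with distinct elements of an $\F_p$-vector space $W$ with $|W|\le p2^{\ell'}$. A \emph{cell} is an element of $W^d$. There are at most $p^dM^{1/4}$ cells, and we represent them by consecutive integers. Each operation below acts on one or two cells, or on a cell and a state, and there are boundedly many different operations. So all of them can be tabulated in time $f(d)\sqrt M\log^{\OO(1)}M$, which is $\OO(M)$ plus a bounded term.

A chunk of a block consists of $d$ cells $y_u$, where $y_u[j]$ is the $j$th digit of the $u$th entry. Perform the following steps, each simultaneously for all $u$ and $j$:
\[
y_u[j]\leftarrow y_u[j+u],\qquad\text{then}\qquad y_u[j]\leftarrow y_{u+j}[j],\qquad\text{then}\qquad y_u[j]\leftarrow y_u[j+u].
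\]
Their composition is $y_u[j]\leftarrow y_j[u]$. The first and third steps take one lookup per cell. For the second step, use the identity
\[
y_{u+j}[j]=\sum_v(-1)^{u\cdot v}\cdot\frac{(-1)^{v\cdot j}}{d}\cdot\sum_{u'}(-1)^{v\cdot u'}y_{u'}[j].
\]
That is, run the circuit on the cells, scale the entries within each cell, and run the circuit again. This takes $\OO(d)$ lookups.

Now each cell holds one digit of all $d$ entries. Hence one lookup advances the automaton from the proof of Theorem~\ref{thm:reduce}, taken in base $2^{\ell'}$, by one digit. We obtain the sign pattern of a block in time $\OO(d)$.
\end{proof}

For the other direction, we encode \textsc{Cone Membership} in a sparse graph with small components.

\begin{lemma}\label{lem:gadget}
Let $A\in\{-1,0,1\}^{p\times d}$, let $K$ be a multiple of $p^2$, and let $U$ be a positive integer. In time $\OO(dK)$ one can construct an integer $\theta$ and a graph with $\Theta(dK)$ vertices, $\OO(dK)$ edges, and $\OO(dp^2)$ vertices per component, so that the following holds. Any vectors $x_1,\dots,x_K\in(-U,U)^d$ define positive vertex weights, each a fixed integer at most $2dp^2U$ or a fixed expression $U\pm x_{ij}$, and the maximum weight of an independent set equals $\theta$ if and only if $Ax_i\le0$ for all $i$.
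\end{lemma}
\begin{proof}
Split the vectors into batches of $p^2$, and build one component for each batch.

The \emph{heavy} vertices of a component have weight $W=2dp^2U$. They are a clique with one vertex $y_a$ for each row $a$ of $A$, and a triangle $\{g_{j,c}:c\in\{-1,0,1\}\}$ for each $j\in[d]$. We join $y_a$ to $g_{j,c}$ whenever $c\ne a_j$.

The \emph{light} vertices are as follows. For each $x_i$ in the batch and each $j\in[d]$, add a triangle $\{u_{i,j,c}:c\in\{-1,0,1\}\}$, where $u_{i,j,c}$ has weight $U+cx_{ij}$ and is joined to $g_{j,c'}$ for $c'\ne c$. Add also a vertex $o_i$ of weight $dU$, joined to all $u_{i,j,c}$. The component has $\Theta(dp^2)$ vertices and $\OO(dp^2)$ edges.

The light vertices of an independent set weigh less than $W$ in total. So an optimal set contains the largest possible number $d+1$ of heavy vertices. These are $y_a$ and all $g_{j,a_j}$, for some row $a$. For each $i$, the set then contains either $o_i$, of weight $dU$, or all $u_{i,j,a_j}$, of total weight $dU+a\cdot x_i$. The optimum of the component is therefore
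\[
(d+1)W+dp^2U+\max_a\sum_i\max\{0,a\cdot x_i\}.
\]
We let $\theta=(K/p^2)\big((d+1)W+dp^2U\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derand}]
For (a)$\Rightarrow$(b), use Lemma~\ref{lem:transpose} in the proof of Theorem~\ref{thm:main}. The implication (b)$\Rightarrow$(c) is immediate. For (c)$\Rightarrow$(d), note that $p\le3^d$, add zero vectors until $p^2$ divides $K$, and apply Lemma~\ref{lem:gadget} with $U=1+\max_{i,j}|x_{ij}|$. The last two implications also hold for zero-error algorithms.

It remains to prove (d)$\Rightarrow$(b) for zero-error algorithms. Run the algorithm of Theorem~\ref{thm:main}, and verify the sign patterns computed for the blocks as follows. Group the blocks by their computed pattern. A block $x$ has a given pattern if and only if it satisfies a fixed system of inequalities of the forms $a\cdot x\le0$ and $a\cdot x+1\le0$ with $a\in\cA$. So each group is an instance of \textsc{Cone Membership} on the vectors $(x,1)$. There are boundedly many groups. By repeating vectors, we can make the logarithm of the size of each instance $\Theta(\log N)$ while keeping their total size $\OO(N)$.

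If all answers are positive, the output is optimal. Otherwise we recompute all sign patterns directly, in time $\OO(3^dN)$, and continue with these. This happens with probability at most $2^{-N}$, so it adds a bounded term to the expected time.
\end{proof}

The graph of Lemma~\ref{lem:gadget} has $n\ge3dK$ vertices, so for integer vectors its weights lie in $[n]$ whenever $U\le K/p^2$. Hence a deterministic algorithm for the exact question of~\cite{KLS} would already solve \textsc{Cone Membership} in TLFPT time for entries of absolute value up to $\sqrt K$.

\section{Lower bound for addition--comparison algorithms}

An \emph{addition--comparison algorithm} for a fixed graph starts with the real weights in registers. An operation loads an integer constant, adds or subtracts two registers, or branches on the sign of a register. All other computation, including random choices, is free. We show that even a randomized algorithm must compute many independent combinations of the rows of a Hadamard matrix, and then apply Morgenstern's determinant argument~\cite{Morgenstern}.

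\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p$ be a power of two and $A=[H_p\mid I_p]$. Apply Lemma~\ref{lem:gadget} with $d=2p$, $U=1$, and any multiple $K$ of $p^2$. The components have $\OO(p^3)$ vertices, so we can take $p=\Omega(k^{1/3})$. Let $R=pK=\Theta(n)$. After reordering the coordinates, the conditions $Ax_i\le0$ read $\hat A\xi\le0$, where $\xi=(y,z)\in(-1,1)^{2R}$, $\hat A=[\hat H\mid I_R]$, and $\hat H$ is block diagonal with $K$ blocks $H_p$. Note that $\hat A\hat A^{\top}=(p+1)I_R$.

An algorithm for independent set with $T_0$ operations gives one that decides $\hat A\xi\le0$ with probability at least $2/3$ using $T=T_0+\OO(R)$ operations. In any run, each register holds an affine form in $\xi$ with integer coefficients, whose linear coefficients have absolute value at most $2^T$. Call such forms \emph{admissible}.

Choose $y^0\in\mathbb R^R$ with $\|y^0\|_\infty<1/(2p)$ whose entries, together with $1$, are linearly independent over $\mathbb Q$. Let $\xi^0=(y^0,-\hat Hy^0)$. An admissible form that vanishes at $\xi^0$ equals $\gamma\hat A\xi$ for an integer row vector $\gamma$ with $\|\gamma\|_\infty\le2^T$. All other admissible forms have constant sign on a common neighborhood of $\xi^0$, because there are finitely many linear parts and the constant terms are integers.

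For $0<\eta<2^{-T-1}$, obtain $\xi^*$ from $\xi^0$ by subtracting $\eta^i$ from $z_i$ for all $i\in[R]$. For $l\in[R]$, define $\xi^l$ in the same way, except that $\eta^l$ is added to $z_l$ instead of subtracted. Take $\eta$ so small that all these points lie in the above neighborhood and in $(-1,1)^{2R}$. Then $\hat A\xi^*=-(\eta,\eta^2,\dots,\eta^R)$, so $\xi^*$ is a yes-instance, while every $\xi^l$ is a no-instance.

At each of these points, the sign of $\gamma\hat A\xi$ is the sign of the term of the first non-zero coordinate of $\gamma$. Call the index of this coordinate the \emph{leading index}. With the same random choices, the runs on $\xi^*$ and $\xi^l$ can differ only if the run on $\xi^*$ tests a form $\gamma\hat A\xi$ with leading index $l$. Their answers differ with probability at least $1/3$. By averaging, some run on $\xi^*$ computes $t\ge R/3$ such forms with distinct leading indices. Their vectors $\gamma$ form an integer matrix $\Gamma$ of rank $t$, and so
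\[
\det\big((\Gamma\hat A)(\Gamma\hat A)^\top\big)=(p+1)^t\det(\Gamma\Gamma^\top)\ge(p+1)^{R/3}.
\]

On the other hand, consider the matrix whose rows are the linear parts of all values computed in this run. Initially its minors have absolute value at most $1$. By multilinearity, each operation at most doubles the largest absolute value of a minor. Hence all minors of $\Gamma\hat A$ have absolute value at most $2^T$, and by the Cauchy--Binet formula the determinant above is at most $2^{2R}4^T$. It follows that $T\ge\frac R6\log(p+1)-R$, and therefore $T_0=\Omega(n\log k)$.
\end{proof}

\section{Conclusions}

We showed that weighted $\CMSO_2$ optimization on graphs of bounded treewidth can be done in truly linear time, with exponentially small error probability. If a constant error probability is acceptable, a single random word suffices. One uses the same $\rho$ for all matrices in Lemma~\ref{lem:profiles}, and Markov's inequality bounds the error by $\beta/\varepsilon$, which can be made arbitrarily small by increasing $\lambda$.

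We leave open whether this last random word can be removed unconditionally. By Theorem~\ref{thm:derand}, linear-size circuits for the Walsh--Hadamard transform are sufficient for this, and a deterministic TLFPT algorithm for \textsc{Cone Membership} is necessary.

\end{document}
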